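\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\sig}{\sigma}
\newcommand{\tm}{T_{max}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hh}{\mathsf{h}}
\allowdisplaybreaks

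\begin{document}
\title{Sharp smallness conditions for global smoothness in\\
Kuznetsov and Westervelt type viscous wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Dirichlet problem for
\[
 h(u,u_t)u_{tt}=\Del u_t+a\Del u+f(u,u_t,\na u,\na u_t)
\]
is studied in a smoothly bounded domain $\Om\subset\R^n$. Here $a>0$ and $h(0,0)>0$, while $f$ is superlinear
at the origin and grows at most with order $\lam>1$ in the gradients. Boudjeriou and Winkler recently obtained global
classical solutions for data $(u_0,u_{0t})$ which are small in $W^{1,r}\times W^{1,p}$ for certain
$r\ge p>n\max\{\lam,2\}$.

We show that no derivative of $u_{0t}$ has to be small. If $\lam\le2$, as for the Kuznetsov equation, it suffices that
$u_0$, $u_{0t}$ and $(-\Del)^{-1}|\na u_0|^\lam$ are small in $L^\infty$. If $\lam>2$, it suffices that $u_{0t}$ is small
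in $C^{(\lam-2)/(\lam-1)}$ and $\na u_0$ in a capacitary norm. Solutions decay at any rate below that of the
linearization. Examples of blow-up show that this H\"older exponent, and the resulting range of Lebesgue exponents
for $\na u_0$, are optimal in the class considered. For the Westervelt equation, smallness in $L^\infty\times L^s$ with any
$s>\frac n2$, $s\ge1$, is enough.
\end{abstract}

\section{Introduction}

Sound of finite amplitude in a thermoviscous fluid is commonly modelled by the Kuznetsov equation
\begin{equation}\label{K}
 u_{tt}=c^2\Del u+b\Del u_t+\partial_t\big(|\na u|^2+\gamma u_t^2\big)
\end{equation}
for a velocity potential, or by the Westervelt equation
\begin{equation}\label{W}
 u_{tt}=c^2\Del u+b\Del u_t+\gamma(u^2)_{tt}
\end{equation}
for the pressure, with positive constants $b,c$ and $\gamma$ (\cite{HB}). In both equations the total coefficient of
$u_{tt}$ may vanish at large amplitudes. Results on global solvability therefore concern small data, and their scope is
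decided by the norm in which smallness is required.

Early results used Hilbert spaces of order two or higher (\cite{MU}, \cite{KL}). By means of maximal regularity,
Meyer and Wilke treated (\ref{W}) for data small in $W^{2,p}\times W^{2-2/p,p}$, where
$p>\max\{\frac n2,\frac n4+1\}$ and $p\neq\frac32$ (\cite{MW1}). They also obtained a counterpart for a
pressure-velocity form of (\ref{K}) when $p>\max\{1,\frac n2\}$, $p\ne\frac32$ (\cite{MW2}).

The step to first-order spaces is due to Boudjeriou and Winkler (\cite{BW}), whose work is the closest to ours and whose
setting we adopt. For $a>0$ and a bounded domain $\Om\subset\R^n$, $n\ge1$, with smooth boundary, consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 h(u,u_t)u_{tt}=\Del u_t+a\Del u+f(u,u_t,\na u,\na u_t),\quad & x\in\Om,\ t>0,\\
 u=0, & x\in\pO,\ t>0,\\
 u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x), & x\in\Om.
 \end{array}\right.
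\end{equation}
We assume that, for some $\iota>0$,
\begin{equation}\label{hf}
 h\in C^{1+\iota}_{loc}(\R^2),\quad h_0:=h(0,0)>0,\qquad
 f\in C^{1+\iota}_{loc}(\R^{2n+2}),\quad f(0)=0,\quad\na f(0)=0,
\end{equation}
and that there is $\lam>1$ such that for each $M>0$, with some $K_f(M)>0$,
\begin{equation}\label{f1}
 |f(\xi,\sig,X,Y)|\le K_f(M)(1+|X|+|Y|)^\lam\qquad\mbox{if }|\xi|+|\sig|\le M.
\end{equation}
This includes (\ref{K}), with $\lam=2$, and (\ref{W}), for which $f$ does not depend on $(X,Y)$. The data satisfy
\begin{equation}\label{init}
 u_0\in C^2(\bom),\qquad u_{0t}\in\bigcup_{\iota>0}C^{1+\iota}(\bom),\qquad u_0=u_{0t}=0\mbox{ on }\pO,
\end{equation}
and a solution on $[0,T)$ is called classical if $u$ and $u_t$ belong to
$C^0([0,T);C^1(\bom))\cap C^{2,1}(\bom\times(0,T))$. According to \cite[Theorem 1.1]{BW}, a global classical solution
exists and decays at some exponential rate if $(u_0,u_{0t})$ is small in $W^{1,r}\times W^{1,p}$, where
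\begin{equation}\label{old}
 r\ge p>n\max\{\lam,2\},\qquad p\ge2\max\{\lam,2\},
\end{equation}
and where $r$ is subject to further restrictions, including $r<\frac{np}{n-2}$ if $n\ge3$.

\medskip\noindent{\bf Objectives and main results.}\quad
Our aim is to determine how much smallness (\ref{0}) actually requires. We write $\|\cdot\|_s$ for the norm in $L^s(\Om)$
and $\G:=(-\Del)^{-1}$ for the Dirichlet Green operator, and we let $\Lambda_1$ be the first Dirichlet eigenvalue of
$-\Del$. Put
\[
 \al:=\frac{(\lam-2)_+}{\lam-1},\qquad\lam':=\frac{\lam}{\lam-1},\qquad
 \beta_0:=\min\Big\{a,\frac{\Lambda_1}{2h_0}\Big\}.
\]
Thus if $\lam\le2$, the norm in $C^\al=C^\al(\bom)$ is the supremum norm. Gradients will be measured by
\begin{equation}\label{norm}
 \|g\|_{(\lam)}^\lam:=\left\{\begin{array}{ll}
 \big\|\G|g|^\lam\big\|_\infty & \mbox{if }\lam\le2,\\[2mm]
 \sup\Big\{\io|g|^\lam|\vp|^{\lam'}\ \Big|\ \vp\in C_0^\infty(\R^n),\ \|\vp\|_{W^{1,\lam'}(\R^n)}\le1\Big\}\quad
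 & \mbox{if }\lam>2.\end{array}\right.
\end{equation}
This norm is dominated by $\|g\|_r$ whenever
\begin{equation}\label{range}
 \left\{\begin{array}{ll}
 r\ge\lam & \mbox{if }n=1,\\
 r>\frac{n\lam}2 & \mbox{if $n\ge2$ and }\lam\le2,\\
 r\ge n(\lam-1)\quad & \mbox{if $n\ge2$ and }\lam>2.\end{array}\right.
\end{equation}

\begin{theo}\label{T1}
Assume (\ref{hf}) and (\ref{f1}), and let $\beta\in(0,\beta_0)$. Then there exist $\eta>0$ and $\Gamma>0$ such that
whenever (\ref{init}) holds and
\[
 \nu:=\|u_0\|_\infty+\|\na u_0\|_{(\lam)}+\|u_{0t}\|_{C^\al}\le\eta,
\]
the problem (\ref{0}) has a global classical solution which satisfies $h(u,u_t)\ge\frac{h_0}2$ and
\[
 \|u(\cdot,t)\|_\infty+\|\na u(\cdot,t)\|_{(\lam)}+\|u_t(\cdot,t)\|_{C^\al}\le\Gamma\nu e^{-\beta t}
 \qquad\mbox{for all }t\ge0.
\]
In particular, smallness of $\|u_0\|_\infty+\|\na u_0\|_r+\|u_{0t}\|_{C^\al}$ is sufficient if $r$ satisfies (\ref{range}).
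If $f$ does not depend on $(X,Y)$, the statement holds with $\al=0$ and with the terms containing $\na u_0$ and $\na u$
deleted.
\end{theo}
For (\ref{K}) with $n=3$, for instance, smallness in $W^{1,r}\times L^\infty$ with any $r>3$ suffices, whereas (\ref{old})
asks for smallness in $W^{1,r}\times W^{1,p}$ with $r\ge p>6$. If $\na u_{0t}$ is small as well, this property is
retained. The next statement contains \cite[Theorem 1.1]{BW}.

\begin{theo}\label{T2}
Assume (\ref{hf}) and (\ref{f1}), let $\beta\in(0,\beta_0)$, and suppose that
\begin{equation}\label{pr}
 p\le r\le\infty,\qquad p>\max\{n,2\}\qquad\mbox{and}\qquad p\ge\max\{\lam,n(\lam-1)\}.
\end{equation}
Then there exist $\eta>0$ and $\Gamma>0$ such that if (\ref{init}) holds and
$\nu:=\|\na u_0\|_r+\|\na u_{0t}\|_p\le\eta$, then (\ref{0}) has a global classical solution with
$h(u,u_t)\ge\frac{h_0}2$ and
\[
 \|u(\cdot,t)\|_{W^{1,r}(\Om)}+\|u_t(\cdot,t)\|_{W^{1,p}(\Om)}\le\Gamma\nu e^{-\beta t}\qquad\mbox{for all }t\ge0.
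\]
If $p=r=\infty$, the hypothesis (\ref{f1}) can be dropped.
\end{theo}
Neither the range (\ref{range}) nor the exponent $\al$ can be improved, even for local existence on a prescribed interval.

\begin{theo}\label{T3}
Let $\lam>1$ and $T\in(0,1]$, and let
\begin{equation}\label{ex}
 h\equiv1\qquad\mbox{and}\qquad f(\xi,\sig,X,Y)=\sig^2+e^{\sig+a\xi}\big(|X|^\lam+|Y|^\lam\big),
\end{equation}
so that (\ref{hf}) and (\ref{f1}) hold.

\noindent i) There is $C(T)>0$ such that if $\|u_0\|_\infty+\|u_{0t}\|_\infty\le1$ and (\ref{0}) has a classical solution
existing beyond time $T$, then
\begin{equation}\label{nec}
 \big\|\G|\na u_0|^\lam\big\|_\infty\le C(T)\quad\mbox{and}\quad
 \io|\na u_0|^\lam|\vp|^{\lam'}\le C(T)\|\vp\|_{W^{1,\lam'}(\Om)}^{\lam'}\quad\mbox{for all }\vp\in C_0^\infty(\Om).
\end{equation}
ii) If $r\ge1$ violates (\ref{range}), there are $u_0\in C_0^\infty(\Om)$ with $\|u_0\|_\infty+\|\na u_0\|_r$
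arbitrarily small such that for the data $(u_0,0)$ no classical solution exists beyond time $T$.

\noindent iii) If $\lam>2$, $0\le\theta<\al$ and $1\le p<n(\lam-1)$, there are $u_{0t}\in C^\infty(\bom)$ vanishing on $\pO$,
with $\|u_{0t}\|_{C^\theta}+\|\na u_{0t}\|_p$ arbitrarily small, such that for the data $(0,u_{0t})$ no classical solution
exists beyond time $T$.
\end{theo}
For the Westervelt equation, the condition on $u_{0t}$ can be lowered by two further derivatives.

\begin{theo}\label{T4}
Let $h(\xi,\sig)=h_0-k\xi$ and $f=k\sig^2$ with $h_0>0$ and $k\in\R$, let $\beta\in(0,\beta_0)$, and for data
satisfying (\ref{init}) put
\[
 \nu:=\|u_0\|_\infty+\big\|\G\big((h_0-ku_0)u_{0t}\big)\big\|_\infty.
\]
There exist $\eta>0$ and $\Gamma>0$ such that if $\nu\le\eta$, then (\ref{0}) has a global classical solution with
$\|u(\cdot,t)\|_\infty\le\Gamma\nu e^{-\beta t}$ for $t\ge0$ and $\|u_t(\cdot,t)\|_\infty\le\Gamma\nu e^{-\beta t}$ for
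$t\ge1$. Conversely, every classical solution existing beyond time $1$ satisfies $\nu\le\Gamma(A+A^2)$, where
$A:=\|u\|_{L^\infty(\Om\times(0,1))}$.
\end{theo}

\noindent{\bf Remark.}\quad
i) In Theorem \ref{T4}, $\nu$ is small if $\|u_0\|_\infty+\|u_{0t}\|_s$ is small for some $s\ge1$ with $s>\frac n2$.
This is implied by the smallness conditions of both \cite{MW1} and \cite{BW}.

\noindent ii) The number $\beta_0$ is the decay threshold of the linearized equation, as identified in \cite{MW1} and
\cite{MW2}. Separated solutions for $h\equiv h_0$ and $f\equiv0$ show that no larger rate is possible.

\noindent iii) As in \cite{BW}, we keep the qualitative hypothesis (\ref{init}), but no constant in our theorems depends on
the norms of the data in those spaces. We do not discuss uniqueness or rough data. Theorem \ref{T3} concerns the class
(\ref{hf})--(\ref{f1}) and makes no claim about the particular equation (\ref{K}). For $\lam\le2$, (\ref{nec}) involves
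exactly the norm (\ref{norm}); for $\lam>2$ it does so only with test functions supported in $\Om$.

\medskip\noindent{\bf Main ideas.}\quad
From \cite{BW} we take the local theory, the substitution $v=u_t+au$, and the use of primitives of $h$.
The energy functionals of that paper are replaced by pointwise estimates on time intervals of unit length.
The main difficulty is that $u$ is not smoothed by the evolution. Since, however,
\begin{equation}\label{U}
 |\na u(x,t)|\le|\na u_0(x)|+\int_0^T|\na v(x,s)|\,ds\qquad\mbox{for }t\le T,
\end{equation}
the source produced by $\na u$ has a majorant which does not depend on time. Its elliptic potential is a barrier for
$h\partial_t-\Del$, however irregular the coefficient $h$ may be. For $\lam\le2$, this is combined with a pointwise
identity for $|\na v|^2$ which controls the potential of the integral in (\ref{U}) (Section \ref{S4}). For $\lam>2$, we
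propagate a bound of the form $|\na v|\le\mu t^{(\al-1)/2}+V(x)$ (Section \ref{S5}). A compactness argument then reduces
decay to the behavior of finitely many Fourier modes (Section \ref{S6}).

Several tools come from other contexts. The first norm in (\ref{norm}) is of Kato type (\cite{AS}), and the second is known
from the equation $-\Del w=|\na w|^\lam+\omega$ (\cite{MV}, \cite{HMV}). The exponent $n(\lam-1)$ is the critical one for
viscous Hamilton--Jacobi equations (\cite{BSW}). Absorbing a quadratic gradient term by a convex function of the unknown is
classical (\cite{LSU}), and taking the supremum in time before the spatial norm follows \cite{Cal}. The substitution in
Section \ref{S7} is modelled on one from viscoelasticity (\cite{Pego}, \cite{Ryb}). Section \ref{S8} uses a concave
change of unknown in the spirit of \cite{BC}, and the mechanism of boundary gradient blow-up from \cite{Sou} and \cite{LS}.

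\section{Some functional inequalities}

Constants $C$ may change from line to line. They depend only on $\Om,a,h,f,\lam$ and, where these occur, on $p,r,\beta$.
Functions on $\Om$ are extended by zero unless stated otherwise. We write $d(x):={\rm dist}(x,\pO)$ and $\zeta:=\G1$, we
let $\M$ be the Hardy--Littlewood maximal operator, and $\rho_\eps$ is a standard mollifier supported in $B_\eps(0)$.
Moreover $Jg:=(G_1*g)|_\Om$, where $G_1$ is the kernel of $(1-\Del)^{-1/2}$ in $\R^n$. On bounded sets, $G_1$ is comparable
to $|x|^{1-n}$ if $n\ge2$, and to $1+|\ln|x||$ if $n=1$.

To treat Theorems \ref{T1} and \ref{T2} together, we let $\|\cdot\|_*$ denote either $\|\cdot\|_{(\lam)}$ or, if $\lam>2$,
the norm $\|\cdot\|_r$ with some $r\in[\max\{\lam,n(\lam-1)\},\infty]$. Since $\|\cdot\|_{(\lam)}$ is a supremum of weighted
$L^\lam$ norms, each of these norms is monotone, obeys Minkowski's integral inequality, and satisfies
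$\|g\|_*\le C\|g\|_\infty$. If $\lam>2$, we shall often use that
\begin{equation}\label{exp}
 \lam'=2-\al=\lam(1-\al).
\end{equation}

\begin{lem}\label{L21}
i) If (\ref{range}) holds, then $\|g\|_{(\lam)}\le C\|g\|_r$.

\noindent ii) If $\lam\le2$, then $\|g\|_*^2\le C\|\G g^2\|_\infty$.

\noindent iii) If $\lam>2$, then for all $x\in\R^n$ and $\rho\in(0,1]$,
\begin{equation}\label{mor}
 \int_{B_\rho(x)}|g|^\lam\le C\rho^{n-2+\al}\|g\|_*^\lam\qquad\mbox{and}\qquad
 \big\|J|g|^\lam\big\|_*\le C\|g\|_*^\lam.
\end{equation}
Furthermore, $\|\phi\|_{C^\al}\le C\|\na\phi\|_*$ for all $\phi\in C^1(\bom)$ vanishing on $\pO$.
\end{lem}
\proof
i) For $\lam\le2$, use that $\G$ maps $L^s$ into $L^\infty$ if $s\ge1$ and $s>\frac n2$. For $\lam>2$, use H\"older's
inequality and the embedding of $W^{1,\lam'}(\R^n)$ into $L^{n\lam'/(n-\lam')}$ if $n\ge2$, and into $L^\infty$ if $n=1$.

ii) This is H\"older's inequality for the Green measures, whose masses are at most $\|\zeta\|_\infty$.

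iii) For $\|\cdot\|_r$, the first estimate follows from H\"older's inequality, since $\frac{n\lam}r\le\lam'$.
The second follows from the Hardy--Littlewood--Sobolev inequality if $n\ge2$, since then $r>\lam$ and
$\frac{\lam-1}r\le\frac1n$, and from Young's convolution inequality if $n=1$ or $r=\infty$.

For $\|\cdot\|_{(\lam)}$, the first estimate is obtained by inserting a cut-off function for $B_\rho(x)$ in (\ref{norm}).
For the second we use a theorem of Maz'ya and Verbitsky (\cite{MV}): if $1<s<\infty$, a nonnegative measure $\omega$ admits an
inequality $\int|\vp|^sd\omega\le C\|\vp\|^s_{W^{1,s}(\R^n)}$ on $C_0^\infty(\R^n)$ if and only if the measure
$(G_1*\omega)^{s/(s-1)}dx$ does. With $s=\lam'$, this shows that $\|J|g|^\lam\|_*$ is finite whenever $\|g\|_*$ is.
If the claimed estimate failed, by homogeneity there would be $g_j$ with $\|g_j\|_*=2^{-j}$ and
$\|J|g_j|^\lam\|_*\ge j$, and $g:=\sum_j|g_j|$ would contradict this.

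Finally, (\ref{mor}) and (\ref{exp}) give $\int_{B_\rho(x)}|\na\phi|\le C\rho^{n-1+\al}\|\na\phi\|_*$, so that Morrey's
lemma (\cite[Theorem 7.19]{GT}) applies.
\qed

The following interpolation inequality is a case of that in \cite{Nir}. We include the short argument.

\begin{lem}\label{L22}
Let $\ell:=\max\{\lam,2\}$ and $1<q<\infty$. Then
$\big\||\na\phi|^\ell\big\|_q\le C\|\phi\|_{C^\al}^{\ell-1}\|\phi\|_{W^{2,q}(\Om)}$ for all $\phi\in C^2(\bom)$.
\end{lem}
\proof
Extend $\phi$ to $\R^n$ by an operator which is bounded in both $C^\al$ and $W^{2,q}$. For all $\eps>0$,
\[
 |\na\phi|\le|\na\rho_\eps*\phi|+|\na\phi-\rho_\eps*\na\phi|\le C\eps^{\al-1}\|\phi\|_{C^\al}+C\eps\M|D^2\phi|.
\]
As $\frac{2-\al}{1-\al}=\ell$, minimizing in $\eps$ gives $|\na\phi|^\ell\le C\|\phi\|_{C^\al}^{\ell-1}\M|D^2\phi|$.
It remains to use that $\M$ is bounded in $L^q$.
\qed

Initial data will be regularized as follows.

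\begin{lem}\label{L23}
If $\phi\in C^1(\bom)$ vanishes on $\pO$ and $\eps\in(0,1]$, there is $\phi_\eps\in C_0^\infty(\Om)$ such that
\[
 |\phi-\phi_\eps|+\eps|\na\phi_\eps|+\eps^2|D^2\phi_\eps|
 \le C\min\big\{\eps^\al\|\phi\|_{C^\al},\ \eps\M^2|\na\phi|\big\}\qquad\mbox{in }\Om.
\]
\end{lem}
\proof
Let $\psi:=\phi\,{\bf 1}_{\{d\le2\eps\}}$ and $\phi_\eps:=\rho_\eps*\phi-\rho_\eps*\psi$. With $\rho_\eps*\phi$ in place of
$\phi_\eps$ the estimate is standard. Since $\phi$ vanishes on a fixed proportion of $B_{2d(x)}(x)$, we have
\[
 |\phi(x)|\le C\int_{B_{2d(x)}(x)}|x-x'|^{1-n}|\na\phi(x')|\,dx'\le Cd(x)\M|\na\phi|(x)
\]
(\cite[Lemma 7.16]{GT}). Hence $|\psi|\le C\min\{\eps^\al\|\phi\|_{C^\al},\eps\M|\na\phi|\}$, and the claim follows because
$\eps^j|D^j\rho_\eps*\psi|\le C\M\psi$ for $j\in\{0,1,2\}$.
\qed

\section{Local existence and extensibility}

We start from the local result in \cite[Lemma 3.1]{BW}.

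\begin{lem}\label{L31}
Assume (\ref{hf}) and (\ref{init}), and let $h(u_0,u_{0t})>0$ in $\bom$. Then there are $\tm\in(0,\infty]$ and a classical
solution of (\ref{0}) on $[0,\tm)$ such that $h(u,u_t)>0$ in $\bom\times[0,\tm)$, and such that if $\tm<\infty$, then either
$\liminf_{t\nearrow\tm}\inf_\Om h(u,u_t)=0$ or
\[
 \limsup_{t\nearrow\tm}\big\{\|u(\cdot,t)\|_{C^{1+\iota}}+\|u_t(\cdot,t)\|_{C^{1+\iota}}\big\}=\infty
 \qquad\mbox{for all }\iota>0.
\]
\end{lem}
In Sections 3--\ref{S7}, $u$ is any solution with these properties. They are preserved when the initial time is shifted to
some $t_0\in(0,\tm)$. We abbreviate $Q_T:=\Om\times(0,T)$ and
\[
 v:=u_t+au,\quad v_0:=v(\cdot,0),\quad\hh:=h(u,u_t),\quad F:=f(u,u_t,\na u,\na u_t),\quad\cP:=\hh\partial_t-\Del.
\]
Then
\begin{equation}\label{v}
 \cP v=a\hh u_t+F\qquad\mbox{and}\qquad u(\cdot,t)=e^{-at}u_0+\int_0^te^{-a(t-s)}v(\cdot,s)\,ds,
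\end{equation}
which in particular yields (\ref{U}) for $T<\tm$. With $H(\xi,\sig):=\int_0^\sig h(\xi,s)ds$, we also have
\begin{equation}\label{H}
 \partial_tH(u,u_t)=\Del v+F+H_\xi(u,u_t)u_t.
\end{equation}
The size of the solution will be measured by
\[
 m(t):=\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_\infty\qquad\mbox{and}\qquad
 N(t):=\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{C^\al}+\|\na u(\cdot,t)\|_*.
\]
Here $m\le N$, and $\|u(\cdot,t)\|_{C^\al}\le CN(t)$ by Lemma \ref{L21}. If $f$ does not depend on $(X,Y)$, we may
alternatively take $\lam=2$ and $\|\cdot\|_*:=0$. We call this the gradient-free case.

We use the maximum principle for $\cP$ in the class of continuous functions that are locally in $W^{2,1}_{n+1}$
(\cite[Chapter VII]{Lie}). We also need the following estimate, in which $q:=n+3$ and $\iota_0:=\frac1{n+3}$.

\begin{lem}\label{L32}
There is $\delta_0\in(0,\frac{h_0}2]$ such that if $T\le1$, $|\hh-h_0|\le\delta_0$ in $Q_T$, $s\in\{q,2q\}$ and
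$g\in L^s(Q_T)$, then $\cP w=g$ has a unique solution $w\in W^{2,1}_s(Q_T)$ vanishing on the parabolic boundary, and
\[
 \|w\|_{W_s^{2,1}(Q_T)}+\sup_{t\le T}\|w(\cdot,t)\|_{C^{1+\iota_0}}\le C\|g\|_{L^s(Q_T)},
\]
with $C$ independent of $T$.
\end{lem}
\proof
For $\hh\equiv h_0$ this follows from \cite[Theorem IV.9.1 and Lemma II.3.3]{LSU}, applied in $Q_1$ after extending $g$ by
zero. In general, write $h_0w_t-\Del w=g+(h_0-\hh)w_t$ and use a Neumann series.
\qed

Fix $\delta_1\in(0,\frac1{1+a}]$ such that $|h(\xi,\sig)-h_0|\le\delta_0$ if $|\xi|+|\sig|\le(1+a)\delta_1$. Then
$m(t)\le\delta_1$ implies that $|u|+|u_t|\le1$ and $|\hh-h_0|\le\delta_0$ at time $t$.
Our hypotheses on $f$ will enter in the following form.

\begin{lem}\label{L33}
There are $\vt\in(0,1)$ and $K>0$ such that if $\mu\in(0,\delta_1]$ and $m(t)\le\mu$, then
\begin{equation}\label{F}
 |F|\le K\mu^{1+\vt}\Big\{1+\Big(\frac{|\na u|}\mu\Big)^\lam+\Big(\frac{|\na v|}\mu\Big)^\lam\Big\}
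 \qquad\mbox{at time }t.
\end{equation}
In the gradient-free case the last two summands can be omitted.
\end{lem}
\proof
Take $\vt\in(0,1)$ with $\vt\le\min\{\iota,\lam-1\}$, and let $s:=|\na u|+|\na v|$. Using (\ref{hf}) where $s\le1$ and
(\ref{f1}) elsewhere, we find that $|F|\le C(\mu^{1+\vt}+s^{1+\vt}+s^\lam)$. Here
$s^{1+\vt}\le\mu^{1+\vt}(1+(s/\mu)^\lam)$ and $s^\lam\le\mu^{1+\vt}(s/\mu)^\lam$. In the gradient-free case,
$|F|\le C\mu^{1+\vt}$ by (\ref{hf}).
\qed

Smallness of $N$ already excludes a loss of regularity.

\begin{lem}\label{L34}
There is $\delta_2\in(0,\delta_1]$ such that if $\tm\le1$, then $\sup_{t<\tm}N(t)>\delta_2$.
\end{lem}
\proof
Suppose that $\tm\le1$ and $N\le\delta_2$. In this proof, $c$ denotes constants which may depend on the solution but not on
$t$. Let $t_0:=\frac12\tm$ and $w:=v-v(\cdot,t_0)$, and for $t\in(t_0,\tm)$ let $E(t)$ be the norm of $w$ in
$W_q^{2,1}(\Om\times(t_0,t))$, which is finite. By (\ref{v}), the norms of both $v$ and $u$ in
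$L^q((t_0,t);W^{2,q}(\Om))$ are at most $CE(t)+c$. Moreover,
\[
 |\cP w|=|\Del v(\cdot,t_0)+a\hh u_t+F|\le c+C|\na u|^\ell+C|\na v|^\ell
\]
by (\ref{f1}). Lemmas \ref{L32} and \ref{L22} thus give $E(t)\le c+C\delta_2^{\ell-1}E(t)$.
If $\delta_2$ is small, $E$ is therefore bounded, and hence $v$ is bounded in $C^{1+\iota_0}$ on $(t_0,\tm)$ by Lemma
\ref{L32}. By (\ref{v}), so are $u$ and $u_t$. Since $\hh\ge\frac{h_0}2$, this contradicts Lemma \ref{L31}.
\qed

We next split off the part of $v$ which is generated by $F$.

\begin{lem}\label{L35}
Let $T\le1$, $T<\tm$ and $m\le\delta_1$ on $[0,T]$. Let $y$ be the solution of $\cP y=F$ from Lemma \ref{L32}, and let
$z:=v-y$. Then
\begin{equation}\label{m}
 \sup_{t\le T}m(t)\le Cm(0)+C\|y\|_{L^\infty(Q_T)},
\end{equation}
and if $T=1$, then $\|z(\cdot,1)\|_{C^1}\le C\sup_{t\le1}m(t)$.
\end{lem}
\proof
We have $\cP z=a\hh u_t$ and $z(\cdot,0)=v_0$. The maximum principle gives
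$\|z(\cdot,t)\|_\infty\le\|v_0\|_\infty+a\int_0^t\|u_t\|_\infty$. Together with (\ref{v}) this shows that
$m(t)\le m(0)+\|y\|_{L^\infty(Q_T)}+C\int_0^tm$, and Gronwall's lemma yields (\ref{m}). For the last claim, apply Lemma
\ref{L32} to $(t-\frac12)z$ on $(\frac12,1)$.
\qed

For $\mu>0$ and $T<\tm$ we finally introduce
\[
 \B(T):=\sup_{t\le T}\big\{\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{C^\al}\big\}+
 \left\{\begin{array}{ll}
 \big\|\G\int_0^T|\na v|^2dt\big\|_\infty^{1/2}\quad & \mbox{if }\lam\le2,\\[2mm]
 \|V_T\|_* & \mbox{if }\lam>2,\end{array}\right.
\]
where
\[
 V_T(x):=\sup_{0<t\le T}\Big(|\na v(x,t)|-\mu t^{\frac{\al-1}2}\Big)_+\qquad\mbox{and}\qquad V_0:=0.
\]
As $v\in C^0([0,\tm);C^1(\bom))$ and $\al<1$, the function $\B$ is continuous, and $\B(0)\le N(0)$.
The next two sections show, for suitable $M\ge2$ and $\mu_0\in(0,\delta_1]$, that the hypothesis
\begin{equation}\label{hyp}
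 0<\mu\le\mu_0,\qquad T\le1,\qquad T<\tm,\qquad N(0)\le\frac\mu M,\qquad\B(T)\le\mu
\end{equation}
implies that
\begin{align}
 \B(T)&\le\frac\mu2,\label{c1}\\
 \sup_{t\le T}\|y(\cdot,t)\|_{C^\al}+\int_0^T\!\!\io\zeta|F|&\le C\mu^{1+\vt},\label{c2}\\
 \Big\|\int_0^T|\na v|\,dt\Big\|_*&\le C\big(m(0)+\mu^{1+\vt}\big).\label{c3}
\end{align}
All constants in those two sections are independent of $M$, $\mu$ and $T$.

\section{At most quadratic growth: a stationary barrier}\label{S4}

When $\lam\le2$, the maximum principle is sufficient for this purpose.

\begin{lem}\label{L41}
Let $\lam\le2$. If $M$ is large and $\mu_0$ is small, then (\ref{hyp}) implies (\ref{c1})--(\ref{c3}).
\end{lem}
\proof
Let $U(x)$ denote the right-hand side of (\ref{U}). By Lemma \ref{L21} ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{41}
 \Big\|\int_0^T|\na v|\,dt\Big\|_*^2\le C\Big\|\G\int_0^T|\na v|^2dt\Big\|_\infty,
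\end{equation}
so that $\|U\|_*\le C\mu$. Since $s^\lam\le1+s^2$ for $s\ge0$, (\ref{F}) shows that
\[
 |F|\le g(x)+L|\na v|^2\quad\mbox{in }Q_T,\qquad\mbox{where}\quad
 g:=K\mu^{1+\vt}\big(2+(U/\mu)^\lam\big)\quad\mbox{and}\quad L:=K\mu^{\vt-1}.
\]
In the gradient-free case we take $g:=2K\mu^{1+\vt}$ instead. In either case $g\in C^0(\bom)$, and by (\ref{norm}) and
(\ref{hyp}),
\begin{equation}\label{42}
 \|\G g\|_\infty+\Big\|\G\int_0^T|F|\,dt\Big\|_\infty\le C\mu^{1+\vt}.
\end{equation}
As $\io\zeta\psi=\io\G\psi$ for bounded $\psi$, this controls the integral in (\ref{c2}).

To estimate $y$, we use that
\begin{equation}\label{43}
 \cP(v^2)=2v(a\hh u_t+F)-2|\na v|^2.
\end{equation}
If $2K\mu_0^\vt\le1$, then $2L|v|\le1$, and therefore
\[
 \cP(\pm y+Lv^2)\le2|F|+CL\mu^2-2L|\na v|^2\le2g+C\mu^{1+\vt}.
\]
The function $\G(2g+C\mu^{1+\vt})+L\mu^2$ does not depend on time, so $\cP$ maps it to the right-hand side of this
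inequality. It also dominates $\pm y+Lv^2$ on the parabolic boundary. The maximum principle and (\ref{42}) thus give
$|y|\le C\mu^{1+\vt}$. This completes (\ref{c2}), and (\ref{m}) yields
\begin{equation}\label{44}
 \overline m:=\sup_{t\le T}m(t)\le C\big(m(0)+\mu^{1+\vt}\big).
\end{equation}
Next let $P(\xi,\tau):=\int_0^\tau s\,h(\xi,s-a\xi)\,ds$. Then $|P(u,v)|+|P_\xi(u,v)|\le Cv^2$ and
$\partial_tP(u,v)=\hh vv_t+P_\xi(u,v)u_t$, so that (\ref{43}) becomes
\[
 |\na v|^2=\frac12\Del v^2-\partial_tP(u,v)+P_\xi(u,v)u_t+v(a\hh u_t+F).
\]
We apply $\G$, note that $\G\Del v^2=-v^2\le0$, integrate over $(\eps,T)$ and let $\eps\searrow0$. By (\ref{42}) and
(\ref{44}),
\[
 \G\int_0^T|\na v|^2dt\le C\overline m^2+C\overline m\mu^{1+\vt}\le C\big(m(0)+\mu^{1+\vt}\big)^2.
\]
With (\ref{41}) this proves (\ref{c3}). With (\ref{44}) it gives $\B(T)\le C(\frac1M+\mu_0^\vt)\mu$, and hence (\ref{c1}).
\qed

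\section{Superquadratic growth: pointwise gradient bounds}\label{S5}

Throughout this section, $\lam>2$. We first check that the coefficient of $\cP$ is H\"older continuous.

\begin{lem}\label{L51}
Assume (\ref{hyp}), and let $W:=1+(|\na u_0|+V_T)/\mu$. Then $\|W\|_*\le C$,
\begin{equation}\label{51}
 |F(x,t)|\le C\mu^{1+\vt}\big(t^{\frac\al2-1}+W^\lam(x)\big)\qquad\mbox{in }Q_T,
\end{equation}
and $\|\hh\|_{C^{\al,\al/2}(\overline{Q_T})}\le C$.
\end{lem}
\proof
The bound for $W$ is immediate. We have $|\na v|\le\mu t^{(\al-1)/2}+V_T$, and hence $|\na u|\le2\mu W$ by (\ref{U}).
Thus (\ref{51}) follows from (\ref{F}) and (\ref{exp}). By Lemma \ref{L21} iii), $u$ and $u_t$ are bounded in $C^\al$,
uniformly in $t\le T$. As $u$ is Lipschitz in time, it remains to show that
\begin{equation}\label{52}
 |u_t(x,t)-u_t(x,s)|\le C\eps^\al\qquad\mbox{for }0\le s<t\le T,\quad\eps:=\sqrt{t-s}.
\end{equation}
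If $d(x)\le\eps$, this follows from the boundary condition. Otherwise we convolve (\ref{H}) with $\rho_\eps$ and evaluate at
$x$. At time $\tau$, by (\ref{51}) and (\ref{mor}),
\[
 |\Del\rho_\eps*v|\le C\eps^{\al-2}\qquad\mbox{and}\qquad
 \rho_\eps*|F|\le C\big(\tau^{\frac\al2-1}+\eps^{\al-2}\big).
\]
Integrating over $\tau\in(s,t)$, we see that $\rho_\eps*H(u,u_t)$ changes by at most $C\eps^\al$ at $x$. By spatial H\"older
continuity the same holds for $H(u,u_t)$. Since $H_\sig=h\ge\frac{h_0}2$ on the convex set
$\{|\xi|+|\sig|\le(1+a)\delta_1\}$, and since $|u(x,t)-u(x,s)|\le C\eps^2$, we obtain (\ref{52}).
\qed

We can now use the classical estimates for the Dirichlet Green function of a uniformly parabolic operator with H\"older
continuous coefficients (\cite[Theorem IV.16.3]{LSU}, \cite{EI}). They state that the evolution operator $S(t,s)$ of
$\partial_t-\hh^{-1}\Del$ satisfies
\begin{equation}\label{green}
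 |S(t,s)g|+\sqrt{t-s}\,|\na S(t,s)g|\le C\,E_{t-s}*|g|,\qquad E_\tau(x):=\tau^{-\frac n2}e^{-\frac{|x|^2}{C\tau}},
\end{equation}
for $0\le s<t\le T\le1$. The constant depends only on $\Om$, $\al$, and the ellipticity and H\"older bounds for $\hh$.
For $\tau\le1$ we have
\begin{equation}\label{E}
 E_\tau*|g|\le C\M g,\qquad\int_0^1\tau^{-\frac12}E_\tau*|g|\,d\tau\le CJ|g|,\qquad
 E_\tau*W^\lam\le C\tau^{\frac\al2-1}\qquad\mbox{in }\Om.
\end{equation}
The last inequality results from (\ref{mor}) on dividing $\R^n$ into cubes of side $\sqrt\tau$.

\begin{lem}\label{L52}
Assume (\ref{hyp}), and let $z_0(\cdot,t):=S(t,0)v_0$. Then $\|z_0(\cdot,t)\|_{C^\al}\le C\|v_0\|_{C^\al}$ and
\begin{equation}\label{53}
 |\na z_0|\le C\min\Big\{t^{-\frac12}\|v_0\|_\infty,\ t^{\frac{\al-1}2}\|v_0\|_{C^\al},\ \M^3|\na v_0|\Big\}
 \qquad\mbox{in }Q_T.
\end{equation}
\end{lem}
\proof
The first bound in (\ref{53}) is contained in (\ref{green}). Fix $t$, and let $\phi$ be the approximation of $v_0$ from
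Lemma \ref{L23} with $\eps=\sqrt t$. Then
\[
 z_0(\cdot,t)=\phi+S(t,0)(v_0-\phi)+\int_0^tS(t,s)\big(\hh^{-1}(\cdot,s)\Del\phi\big)\,ds.
\]
By (\ref{green}), (\ref{E}) and Lemma \ref{L23}, this implies that
\[
 |z_0(\cdot,t)-v_0|+\sqrt t\,|\na z_0(\cdot,t)|\le C\min\big\{t^{\frac\al2}\|v_0\|_{C^\al},\ \sqrt t\,\M^3|\na v_0|\big\}.
\]
This proves (\ref{53}). The H\"older bound follows by using the gradient estimate for points at distance at most $\sqrt t$,
and the estimate for $z_0-v_0$ for all other pairs of points.
\qed

\begin{lem}\label{L53}
If $M$ is large and $\mu_0$ is small, then (\ref{hyp}) implies (\ref{c1})--(\ref{c3}).
\end{lem}
\proof
For fixed $t$ we have $y(\cdot,t)=\int_0^ty_s\,ds$ with $y_s:=S(t,s)(F/\hh)(\cdot,s)$. By (\ref{51}) and (\ref{green}),
\begin{equation}\label{54}
 |y_s|+\sqrt{t-s}\,|\na y_s|\le C\mu^{1+\vt}\big(s^{\frac\al2-1}+E_{t-s}*W^\lam\big).
\end{equation}
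The third inequality in (\ref{E}) therefore gives $|y|\le C\mu^{1+\vt}$ and, with $\rho:=|x-x'|$,
\[
 |y(x,t)-y(x',t)|\le C\mu^{1+\vt}\int_0^t\min\Big\{1,\frac\rho{\sqrt{t-s}}\Big\}
 \big(s^{\frac\al2-1}+(t-s)^{\frac\al2-1}\big)\,ds\le C\mu^{1+\vt}\rho^\al.
\]
Here for the first summand we estimated the minimum by $\rho^\al(t-s)^{-\al/2}$, and for the second we split the integral
at $t-s=\rho^2$. Since (\ref{51}) and (\ref{mor}) also show that $\int_0^T\io|F|\le C\mu^{1+\vt}$, this proves (\ref{c2}).

By (\ref{m}), we now know that $\sup_{t\le T}m(t)\le C(m(0)+\mu^{1+\vt})$. As
$(z-z_0)(\cdot,t)=a\int_0^tS(t,s)u_t(\cdot,s)\,ds$, it follows from (\ref{green}) that
\begin{equation}\label{55}
 \|(z-z_0)(\cdot,t)\|_{C^1}\le C\sup_{s\le T}m(s)\le C\big(m(0)+\mu^{1+\vt}\big).
\end{equation}
Together with Lemma \ref{L52} and (\ref{c2}), this yields
\begin{equation}\label{56}
 \|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{C^\al}\le C\big(N(0)+\mu^{1+\vt}\big).
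\end{equation}
On the other hand, (\ref{54}), (\ref{55}) and the second inequality in (\ref{E}) give
\begin{equation}\label{57}
 |\na v|\le|\na z_0|+Cm(0)+C\mu^{1+\vt}\big(t^{\frac{\al-1}2}+J(W^\lam)\big),
\end{equation}
where $\|J(W^\lam)\|_*\le C$ by (\ref{mor}). The first bound in (\ref{53}) thus implies (\ref{c3}). The second shows that
\[
 |\na v|\le C\Big(\frac1M+\mu_0^\vt\Big)\mu t^{\frac{\al-1}2}+C\mu^{1+\vt}J(W^\lam).
\]
If $M$ is large and $\mu_0$ is small, we infer that $V_T\le C\mu^{1+\vt}J(W^\lam)$, and hence that
$\|V_T\|_*\le C\mu^{1+\vt}$. In view of (\ref{56}), a further adjustment of $M$ and $\mu_0$ gives (\ref{c1}).
\qed

\section{Closing the loop. Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

From now on $\lam>1$ is arbitrary again, and $M$ and $\mu_0$ are fixed according to Lemma \ref{L41} or Lemma \ref{L53}.
A continuity argument removes the assumption on $\B$.

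\begin{lem}\label{L61}
There is $\eta_1\in(0,1]$ such that if $t_0\in[0,\tm)$ and $N(t_0)\le\eta_1$, then $t_0+1<\tm$ and
\begin{align}
 N(t)&\le CN(t_0)\le\delta_2\qquad\mbox{for all }t\in[t_0,t_0+1],\label{61}\\
 \int_{t_0}^{t_0+1}\!\!\io\zeta|F|&\le CN^{1+\vt}(t_0),\label{62}\\
 \|\na u(\cdot,t_0+1)\|_*&\le e^{-a}\|\na u(\cdot,t_0)\|_*+Cm(t_0)+CN^{1+\vt}(t_0).\label{63}
\end{align}
Moreover, $v(\cdot,t_0+1)$ can be written as $z+y$ with
\begin{equation}\label{64}
 \|z\|_{C^1}\le CN(t_0)\qquad\mbox{and}\qquad\|y\|_{C^\al}\le CN^{1+\vt}(t_0).
\end{equation}
If $\lam>2$, then also $\|\na v(\cdot,t_0+1)\|_*\le CN(t_0)$.
\end{lem}
\proof
We may assume that $t_0=0$ and $M\eta_1\le\mu_0$. Let $\mu:=MN(0)$; if $N(0)=0$, use an arbitrary small $\mu>0$ and let
$\mu\searrow0$ at the end. Since $\B$ is continuous and $\B(0)\le\frac\mu2$, (\ref{c1}) shows that $\B(T)\le\mu$ for all
$T\le1$ with $T<\tm$. By (\ref{U}) and (\ref{c3}), we thus have $N(T)\le C\mu$ for these $T$. If $\eta_1$ is small, this is at
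most $\delta_2$, so that $\tm>1$ by Lemma \ref{L34}.

Now (\ref{62}) follows from (\ref{c2}), and (\ref{63}) from (\ref{v}) and (\ref{c3}), while (\ref{64}) results from Lemma
\ref{L35} and (\ref{c2}). The last claim holds because $|\na v(\cdot,1)|\le\mu+V_1$.
\qed

Decay will be derived from that of the Fourier coefficients. Let $(e_k)_{k\ge1}$ be an orthonormal basis of $L^2(\Om)$
consisting of Dirichlet eigenfunctions of $-\Del$, with eigenvalues $\Lambda_k$. Fix $\beta\in(0,\beta_0)$, and for $T<\tm$ put
\[
 \Sigma(T):=\sup_{t\le T}e^{\beta t}N(t)\qquad\mbox{and}\qquad R(T):=N(0)+\Sigma^{1+\vt}(T).
\]

\begin{lem}\label{L62}
For each $k$ there is $C_k>0$ such that if $\Sigma(T)\le\eta_1$, then
\[
 \Big|\io v(\cdot,t)e_k\Big|\le C_kR(T)e^{-\beta t}\qquad\mbox{for all }t\in[0,T].
\]
\end{lem}
\proof
We have $|H(u,u_t)-h_0u_t|+|H_\xi(u,u_t)u_t|\le Cm^2$ and $|e_k|=\Lambda_k|\G e_k|\le C_k\zeta$. By (\ref{H}), the vector
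$Z:=\big(\io ue_k,\io H(u,u_t)e_k\big)^T$ therefore satisfies
\[
 Z'=\begin{pmatrix}0&1/h_0\\-a\Lambda_k&-\Lambda_k/h_0\end{pmatrix}Z+g,\qquad
 |g|\le C_k\Big(m^2+\io\zeta|F|\Big).
\]
The eigenvalues $\omega$ of this matrix solve $h_0\omega^2+\Lambda_k(\omega+a)=0$. Real ones are less than $-a$, and
non-real ones have real part $-\frac{\Lambda_k}{2h_0}$. Thus ${\rm Re}\,\omega\le-\beta_0<-\beta$ in all cases.
By (\ref{61}) and (\ref{62}),
\[
 \int_j^{j+1}|g|\le C_k\Sigma^{1+\vt}(T)e^{-\beta j}\qquad\mbox{for all integers }j\in[0,T].
\]
As $|Z(0)|\le C_kN(0)$, variation of constants gives $|Z(t)|\le C_kR(T)e^{-\beta t}$ on $[0,T]$. The claim follows because
$|v-au-H(u,u_t)/h_0|\le Cm^2$.
\qed

\begin{lem}\label{L63}
There are $\eta_2>0$ and $C>0$ such that if $N(0)\le\eta_2$, then $\tm=\infty$ and
$N(t)\le CN(0)e^{-\beta t}\le\delta_1$ for all $t\ge0$.
\end{lem}
\proof
For each $\eps>0$ there are an integer $k_\eps$ and $C_\eps>0$ such that
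\begin{equation}\label{ehr}
 \|z\|_{C^\al}\le\eps\|z\|_{C^1}+C_\eps\sum_{k\le k_\eps}\Big|\io ze_k\Big|\qquad\mbox{for all }z\in C^1(\bom).
\end{equation}
Indeed, otherwise we could find $z_j$ with $\|z_j\|_{C^\al}=1$, $\|z_j\|_{C^1}\le\frac1\eps$ and
$\sum_{k\le j}|\io z_je_k|\le\frac1j$. A subsequence would converge in $C^\al$ to a nonzero function orthogonal to all $e_k$.

Let $T<\tm$ be such that $\Sigma:=\Sigma(T)\le\eta_1$, and write $R:=R(T)$. Below, $C$ is independent of $\eps$.
For $t\in[1,T]$, we decompose $v(\cdot,t)=z+y$ according to (\ref{64}) with $t_0=t-1$, and apply (\ref{ehr}) to $z$.
By Lemma \ref{L62},
\[
 e^{\beta t}\|v(\cdot,t)\|_{C^\al}\le C\eps\Sigma+C_\eps R.
\]
By (\ref{61}) this also holds for $t\le\min\{1,T\}$. Since $\beta<a$, (\ref{v}) then gives a bound of the same form for
$e^{\beta t}\|u(\cdot,t)\|_\infty$, and hence for $e^{\beta t}m(t)$. Consequently, (\ref{63}) and (\ref{61}) show that
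$D:=\sup_{t\le T}e^{\beta t}\|\na u(\cdot,t)\|_*$ satisfies
\[
 D\le e^{\beta-a}D+C\eps\Sigma+C_\eps R.
\]
Altogether, $\Sigma\le C\eps\Sigma+C_\eps R$. Fixing $\eps$ small, we obtain $C_1\ge1$ such that
\[
 \Sigma(T)\le C_1N(0)+C_1\Sigma^{1+\vt}(T)\qquad\mbox{whenever }\Sigma(T)\le\eta_1.
\]
Choose $\eta_2$ such that $4C_1\eta_2\le\min\{\eta_1,\delta_1\}$ and $C_1(4C_1\eta_2)^\vt\le\frac12$. Then
$\Sigma(T)\le4C_1\eta_2$ implies that $\Sigma(T)\le2C_1N(0)\le2C_1\eta_2$. Since $\Sigma$ is continuous with
$\Sigma(0)=N(0)$, it follows that $\Sigma(T)\le2C_1N(0)$ for all $T<\tm$. In particular $N\le\eta_1$ on $[0,\tm)$, and so
$\tm=\infty$ by Lemma \ref{L61}.
\qed

\proofof{T1}
Take $\|\cdot\|_*=\|\cdot\|_{(\lam)}$, or $\|\cdot\|_*=0$ in the gradient-free case. If $\eta$ is small, then
$h(u_0,u_{0t})>0$, so that Lemma \ref{L31} applies. By Lemma \ref{L21} iii), $N(t)$ is comparable to
$\|u\|_\infty+\|\na u\|_*+\|u_t\|_{C^\al}$. The theorem thus follows from Lemma \ref{L63} and Lemma \ref{L21} i).
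\qed

\proofof{T2}
If $\lam\le2$, we replace $\lam$ by a number slightly larger than $2$, which preserves (\ref{f1}) and (\ref{pr}).
We may thus assume that $\lam>2$ and take $\|\cdot\|_*=\|\cdot\|_r$. Since $1-\frac np\ge\al$, we have $N(0)\le C\nu$.
Lemma \ref{L63} yields a global solution with $N(t)\le C\nu e^{-\beta t}$, and Lemma \ref{L61} shows that
$\|\na v(\cdot,t)\|_r\le C\nu e^{-\beta t}$ for $t\ge1$. It remains to prove that $\|\na v(\cdot,t)\|_p\le C\nu$ for $t\le1$,
and here we may assume that $\nu>0$.

By the proof of Lemma \ref{L61}, the results of Section \ref{S5} are available on $[0,1]$. Let
$V_T^*:=\max_{t\le T}|\na v(\cdot,t)|$ and $\kappa:=M'\nu$. Here $M'\ge1$ is so large that $m\le\kappa$ on $[0,1]$ and
$\|\na v_0\|_p\le\frac\kappa2$, and we shall take $\eta$ so small that $\kappa\le\delta_1$.
Suppose that $T\le1$ and $\|V_T^*\|_p\le\kappa$. By (\ref{U}) and (\ref{F}),
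\[
 |F|\le C\kappa^{1+\vt}\widetilde W^\lam\quad\mbox{in }Q_T,\qquad\mbox{where}\quad
 \widetilde W:=1+\frac{|\na u_0|+V_T^*}\kappa\quad\mbox{satisfies}\quad\|\widetilde W\|_p\le C.
\]
Using (\ref{green}), (\ref{E}), the first inequality in (\ref{55}) and the last bound in (\ref{53}), we obtain
\[
 V_T^*\le C\M^3|\na v_0|+C\nu+C\kappa^{1+\vt}J(\widetilde W^\lam).
\]
As (\ref{mor}) holds for $\|\cdot\|_p$ as well, this gives $\|V_T^*\|_p\le C\nu+C\kappa^{1+\vt}$, with $C$ independent of $M'$.
The right-hand side is at most $\frac\kappa2$ if first $M'$ is chosen large and then $\eta$ small. By continuity in $T$, we
conclude that $\|V_1^*\|_p\le M'\nu$.

Finally let $p=r=\infty$, without assuming (\ref{f1}). We apply what has been proved to $\chi(X,Y)f$, where
$\chi\in C_0^\infty(\R^{2n})$ equals $1$ for $|X|+|Y|\le1$. For small $\eta$ the resulting solution satisfies
$|\na u|+|\na u_t|\le1$, and hence solves (\ref{0}).
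\qed

\section{The Westervelt equation. Proof of Theorem \ref{T4}}\label{S7}

For the choice of $h$ and $f$ in Theorem \ref{T4}, the equation reads $(\hh u_t)_t=\Del v$. For any classical solution,
$w:=\G(\hh u_t)$ therefore satisfies $w_t=-v$ and $-\Del w=\hh u_t$, so that
\begin{equation}\label{71}
 \cP w=-a\hh u\qquad\mbox{and}\qquad u+w=u_0+w(\cdot,0)-a\int_0^tu(\cdot,s)\,ds.
\end{equation}
These identities allow $u$ to be estimated without any information on $u_t$.

\begin{lem}\label{L71}
If $\nu$ is sufficiently small, then $\tm>1$, $\|u\|_{L^\infty(Q_1)}\le C\nu$ and $m(1)\le C\nu$.
\end{lem}
\proof
Let $T\le1$ with $T<\tm$. Since $\hh>0$, the maximum principle and (\ref{71}) give
$\|w(\cdot,t)\|_\infty\le\nu+a\int_0^t\|u\|_\infty$, and then $\|u(\cdot,t)\|_\infty\le2\nu+2a\int_0^t\|u\|_\infty$.
By Gronwall's lemma, $|u|+|w|\le C\nu$ in $Q_T$. In particular, $|\hh-h_0|\le\delta_0$ in $Q_T$ if $\nu$ is small.

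Let $\eps\in(0,T)$, $\tau:=t-\eps$ and $Q:=\Om\times(\eps,T)$. As $|\cP(\tau w)|\le C\nu$ and $w_t=-v$, Lemma \ref{L32} yields
\[
 \|\tau v\|_{L^{2q}(Q)}+\|\tau u_t\|_{L^{2q}(Q)}\le C\nu.
\]
Hence
\[
 \cP(\tau^2v)=2\hh\tau v+a\hh\tau^2u_t+k(\tau u_t)^2
\]
is bounded by $C\nu$ in $L^q(Q)$. Applying Lemma \ref{L32} again and letting $\eps\searrow0$, we find that
$T^2\|v(\cdot,T)\|_{C^{1+\iota_0}}\le C\nu$. If $\tm\le1$, then by (\ref{v}) both $u$ and $u_t$ would remain bounded in
$C^{1+\iota_0}$ near $\tm$, contrary to Lemma \ref{L31}. So $\tm>1$, and we may take $T=1$.
\qed

\proofof{T4}
For small $\nu$ we have $h_0-ku_0>0$, so that Lemma \ref{L31} applies. Global existence and decay follow from Lemma
\ref{L71} and the gradient-free case of Lemma \ref{L63}, the latter being used with initial time $1$.
For the converse, integrate the second identity in (\ref{71}) over $t\in(0,1)$. Since
\[
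 \int_0^1w\,dt=\G\Big[h_0u-\frac k2u^2\Big]_{t=0}^{t=1},
\]
this gives $\|w(\cdot,0)\|_\infty\le C(A+A^2)$. Moreover $\|u_0\|_\infty\le A$.
\qed

\section{Optimality. Proof of Theorem \ref{T3}}\label{S8}

In this section we assume (\ref{ex}), and $u$ is any classical solution existing beyond time $T$ with
$\|u_0\|_\infty+\|u_{0t}\|_\infty\le1$. Constants may now depend on $T$. With $v:=u_t+au$ and
$\Phi:=|\na u|^\lam+|\na u_t|^\lam$, we have
\begin{equation}\label{81}
 v_t-\Del v=au_t+u_t^2+e^v\Phi\ge-\frac{a^2}4+e^v\Phi.
\end{equation}
In particular, $v\ge-C$ in $Q_T$ by the maximum principle. Also note that $|\na v|^\lam\le C\Phi$.

\begin{lem}\label{L81}
The inequalities in (\ref{nec}) hold.
\end{lem}
\proof
The function $w:=1-e^{-v}$ vanishes on $\pO$ and satisfies $|w|\le C$ and $|\na w|^\lam\le C\Phi$. By (\ref{81}),
\begin{equation}\label{82}
 w_t-\Del w=e^{-v}\big(v_t-\Del v+|\na v|^2\big)\ge\Phi-C.
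\end{equation}
Averaging $\na u_0=\na u(\cdot,t)-\int_0^t\na u_t$ over $t\in(0,T)$ and using Jensen's inequality, we see that
\begin{equation}\label{83}
 |\na u_0|^\lam\le\frac{2^\lam}T\int_0^T\Phi\,dt\qquad\mbox{in }\Om.
\end{equation}
Applying $\G$ to (\ref{82}) and integrating in time gives $\G\int_0^T\Phi\,dt\le C$, and thus the first inequality in
(\ref{nec}). Testing (\ref{82}) with $|\vp|^{\lam'}$ and using Young's inequality, with $\lam(\lam'-1)=\lam'$, we obtain
\begin{align*}
 \int_0^T\!\!\io\Phi|\vp|^{\lam'}
 &\le C\io|\vp|^{\lam'}+C\int_0^T\!\!\io\Phi^{\frac1\lam}|\vp|^{\lam'-1}|\na\vp|\\
 &\le\frac12\int_0^T\!\!\io\Phi|\vp|^{\lam'}+C\|\vp\|_{W^{1,\lam'}(\Om)}^{\lam'}.
\end{align*}
By (\ref{83}), this yields the second.
\qed

For $\lam>2$, the boundary produces a second obstruction.

\begin{lem}\label{L82}
Let $\lam>2$ and $x_0\in\pO$. There is $C_0>0$ such that for all sufficiently small $\rho>0$, it is impossible that
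$u_0=0$, $u_{0t}\ge0$ in $\Om$, and $u_{0t}\ge C_0\rho^{\al-1}\zeta$ in $\Om\cap B_{2\rho}(x_0)$.
\end{lem}
\proof
Let $\widetilde v:=v+(1+\frac{a^2}4)\zeta$. By (\ref{81}) and the lower bound for $v$, there are positive constants $c_1$ and
$c_2$, independent of the data, such that
\[
 \widetilde v_t-\Del\widetilde v\ge1+c_1|\na v|^\lam\ge c_2|\na\widetilde v|^\lam\qquad\mbox{in }Q_T.
\]
If $u_0=0$ and $u_{0t}\ge0$, then in particular $\widetilde v\ge0$.

We construct a subsolution in $\overline{B_1(0)}\times[0,1)$. With $A_0>0$ and $L>0$ to be chosen, let
\[
 \eps(t):=(1-t)^{\frac1\al},\qquad\varrho:=1-|x|^2+\eps(t),\qquad A(t):=A_0e^{-Lt},\qquad
 Z:=A\cdot(\varrho^\al-\eps^\al).
\]
Since $\eps'\le0$, $(\eps^\al)'=-1$ and $0<\varrho\le2$, a direct computation using (\ref{exp}) shows that
\[
 Z_t-\Del Z\le-LZ+c_3A\varrho^{\al-2}\qquad\mbox{and}\qquad|\na Z|^\lam=(2\al A|x|)^\lam\varrho^{\al-2},
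\]
where $c_3$ depends only on $n$. For $|x|\le\frac12$ we have $\varrho\ge\frac34$ and $Z\ge((\frac74)^\al-1)A$, so we can fix
$L$, independently of $A_0$, such that $Z_t-\Del Z\le0$ there. We then take $A_0$ so large that $c_2(\al A)^\lam\ge c_3A$ on
$[0,1)$. Thus $Z_t-\Del Z\le c_2|\na Z|^\lam$ everywhere. Moreover, $Z=0$ for $|x|=1$, and $Z(x,0)\le2A_0(1-|x|)$.

For small $\rho$ we have $\rho^2\le T$, and there is a ball $B:=B_\rho(x_1)\subset\Om$ with $x_0\in\partial B$. By (\ref{exp}),
\[
 \underline v(x,t):=\rho^\al Z\Big(\frac{x-x_1}\rho,\frac t{\rho^2}\Big)
\]
satisfies the same differential inequality as $Z$ in $B\times(0,\rho^2)$. By Hopf's lemma,
$\underline v(\cdot,0)\le2A_0\rho^{\al-1}d\le C_0\rho^{\al-1}\zeta$ in $B$ with some $C_0$ independent of $\rho$.
For data as in the statement, the comparison principle therefore gives $\widetilde v\ge\underline v$ in $B\times(0,\rho^2)$.
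Both functions vanish at $x_0$, so that
\[
 |\na\widetilde v(x_0,t)|\ge|\na\underline v(x_0,t)|\to\infty\qquad\mbox{as }t\nearrow\rho^2.
\]
This contradicts the continuity of $\na v$ in $\bom\times[0,T]$.
\qed

\proofof{T3}
Part i) is Lemma \ref{L81}.

For ii), fix $x_0\in\Om$ and let $G$ be the Green function of $-\Del$. We claim that there are nonnegative
$g\in C_0^\infty(\Om)$ with $\|g\|_r$ arbitrarily small for which one of the quantities
\[
 \io G(x_0,\cdot)g^\lam\qquad\mbox{and}\qquad
 \|\vp\|_{W^{1,\lam'}(\Om)}^{-\lam'}\io g^\lam|\vp|^{\lam'},\quad\mbox{with suitable }\vp\in C_0^\infty(\Om),
\]
is arbitrarily large. If $n=1$ and $r<\lam$, this is clear for the first quantity, as $G(x_0,x_0)>0$. If $n\ge2$, $\lam\le2$
and $r\le\frac{n\lam}2$, it follows for the first quantity by duality and approximation, because $G(x_0,\cdot)$ does not belong
to the dual of $L^{n/2}(\Om)$. If $n\ge2$, $\lam>2$ and $r<n(\lam-1)$, take a nonnegative $\chi\in C_0^\infty(B_3(0))$ with
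$\chi=1$ in $B_2(0)$, and put
\[
 \vp:=\chi\Big(\frac{\cdot-x_0}\rho\Big)\qquad\mbox{and}\qquad g:=A\rho^{-\frac1{\lam-1}}\vp.
\]
For small $\rho$ the second quantity is at least $A^\lam/C$, while $\|g\|_r\to0$ as $\rho\searrow0$ for each fixed $A$.

Given such $g$, let $u_{0,j}(x):=\frac1jg(x)\sin(jx^1)$, where $x^1$ is the first coordinate of $x$. As $j\to\infty$, we have
$\|u_{0,j}\|_\infty\to0$ and $\limsup\|\na u_{0,j}\|_r\le\|g\|_r$, whereas $|\na u_{0,j}|^\lam$ converges weakly-$*$ in
$L^\infty(\Om)$ to $g^\lam\cdot\frac1\pi\int_0^\pi|\cos s|^\lam ds$. For suitable $g$ and large $j$, the function $u_{0,j}$
therefore violates (\ref{nec}).

For iii), take $x_0\in\pO$ and $u_{0t}:=C_0\rho^{\al-1}\zeta\,\chi(\frac{\cdot-x_0}\rho)$. As $\zeta\le Cd$, we have
$\|u_{0t}\|_\infty\le C\rho^\al$ and $\|\na u_{0t}\|_\infty\le C\rho^{\al-1}$, and hence
\[
 \|u_{0t}\|_{C^\theta}+\|\na u_{0t}\|_p\le C\rho^{\al-\theta}+C\rho^{\frac np-\frac1{\lam-1}}\to0
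 \qquad\mbox{as }\rho\searrow0.
\]
The claim now follows from Lemma \ref{L82}.
\qed

\end{document}
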